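\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\I}{{\bf 1}}
\nc{\R}{{\mathbb R}}
\nc{\N}{{\mathbb N}}
\nc{\BP}{\mathbb{P}}
\nc{\BE}{\mathbb{E}}
\nc{\BX}{{\mathbb X}}
\nc{\BY}{{\mathbb Y}}
\nc{\bN}{{\mathbf N}}
\nc{\bF}{{\mathbf F}}
\nc{\bx}{{\mathbf x}}
\nc{\by}{{\mathbf y}}
\nc{\bz}{{\mathbf z}}
\nc{\cP}{{\mathcal P}}
\nc{\cE}{{\mathcal E}}
\nc{\eps}{\varepsilon}
\nc{\da}{\downarrow}

\begin{document}

\title{Martingale representation for Poisson processes\\
on arbitrary partially ordered spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
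\maketitle

\begin{abstract}
\noindent
Last and Penrose proved a Clark-Ocone formula for square integrable
functions of a Poisson process whose state space is totally ordered
almost everywhere. We extend the formula to every measurable partial
order and every $\sigma$-finite intensity measure. It then contains one
explicit stochastic integral for each size of antichain, up to the
essential width $w$ of the order. In terms of $w$ and the finiteness of
the intensity measure, we find the exact range of $p\ge 1$ for which
the formula is valid throughout $L^p$. In the original case $w=1$,
integrability alone suffices. For finite $w$ and $1<p<\infty$ we prove
two-sided square function inequalities. For $p\ne2$ their best
constants, taken uniformly over multiples of the intensity measure,
grow exponentially in $w$. An application concerns minimal variance
hedging with fixed jump times.
\end{abstract}

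\section{Introduction}

The formula of Clark \cite{Clark} and Ocone \cite{Ocone} identifies
the integrand in the representation of a Brownian martingale as the
conditional expectation of a derivative. For a Poisson process the
derivative becomes a difference operator, see e.g.\ Wu \cite{Wu}. Last
and Penrose \cite[Theorem 1.1]{LP} proved such a formula for all square
integrable functions of a Poisson process on an abstract ordered space,
provided that each point is comparable with almost every other point.
In this paper we remove the comparability assumption and determine how
far square integrability can be relaxed.

Several extensions are known when there is a linear time axis. Dirksen,
Maas and van Neerven \cite{DMN} developed a Banach space valued
$L^p$-theory, $1<p<\infty$, for intensity measures of product form. Di
Nunno and Vives \cite{DV} treated integrable functionals, with an
additional $L^1$-hypothesis on the integrand. Hillairet, Peyrat and
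R\'eveillac \cite{HPR} avoided that hypothesis by passing to a
different, uncompensated, representation. Square integrable functionals
of other point processes are studied in \cite{FPT,HMR}. The existence
of some integrand for a local martingale in a point process filtration
is classical, see Jacod \cite{Jacod}.

For partial orders the closest work known to us concerns Gaussian
noise. Wong and Zakai \cite{WZ} found that martingales of the Brownian
sheet require a second integral over unordered pairs. Hajek and Wong
\cite{HW} represented square integrable Wiener functionals by multiple
integrals relative to a class of sets. The case $p=2$ of our theorem is
a Poisson counterpart of their result, and the regrouping of chaos
kernels in Section \ref{sL2} follows their idea. Maximal points of
configurations also appear among the generators of Last and Molchanov
\cite{LM}. Most of our work concerns $p\ne2$, where the width of the
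order becomes decisive.

We turn to the setting. Let $\eta$ be a Poisson process on a measurable
space $(\BY,\mathcal Y)$ with $\sigma$-finite intensity measure
$\lambda\ne0$ and distribution $\BP_\eta$, and put
$\hat\eta:=\eta-\lambda$. Fix measurable sets $C_n\uparrow\BY$ of
finite measure. We realize $\eta$ in the space $\bN$ of at most
countable sums of Dirac measures that are finite on each $C_n$, with
the $\sigma$-field generated by the evaluations. This is no loss of
generality, see \cite[Corollary 3.7]{Book}. We write $\mu_B$ for the
restriction of $\mu$ to $B$, and $\mu^{(k)}$ for its $k$th factorial
measure.

Let $<$ be any irreflexive and transitive relation on $\BY$ with
measurable graph. For $\by=(y_1,\ldots,y_k)\in\BY^k$ put
$$
\by_\da:=\{z\in\BY: z<y_i\text{ for some }i\},\qquad
\mu_\by:=\mu_{\by_\da}.
$$
The mapping $(\mu,\by)\mapsto\mu_\by$ is measurable, since all $\mu\in\bN$
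are finite on the sets $C_n$. Define the set of {\em antichains} of
length $k$ and the (essential) {\em width} by
\begin{align*}
A_k:=\{\by\in\BY^k:\text{there are no $i,j$ with }y_i<y_j\},\qquad
w:=\sup\{k:\lambda^k(A_k)>0\}.
\end{align*}
Entries of an antichain may coincide. The assumption in \cite{LP}
implies $w=1$.

Let $D_yf(\mu):=f(\mu+\delta_y)-f(\mu)$ and
$D^k_\by:=D_{y_1}\cdots D_{y_k}$. With $\Pi^\by$ denoting the
distribution of $\eta-\eta_\by$, define
\begin{align}\label{H}
H_kf(\mu,\by):=\I_{A_k}(\by)\int D^k_\by f(\mu_\by+\nu)\,\Pi^\by(d\nu)
\end{align}
if the integral converges absolutely, and $H_kf(\mu,\by):=0$ otherwise.
On $A_k$ this is our version of $\BE[D^k_\by f(\eta)|\eta_\by]$. We put
$H_0f:=\BE f(\eta)$ and $Hf:=(H_kf)_{k\ge0}$.

A measurable $h:\bN\times\BY^k\to\R$ is {\em predictable} (of order
$k$) if it is symmetric in $\by$, vanishes for $\by\notin A_k$, and
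satisfies $h(\mu,\by)=h(\mu_\by,\by)$. For example, $H_kf$ is
predictable. The stochastic integral
$\delta^k(h)\equiv\int h(\eta,\by)\hat\eta^k(d\by)$ of a predictable
function is
\begin{align}\label{path}
\delta^k(h):=\sum_{j=0}^k(-1)^{k-j}\binom kj
\iint h(\eta,\bx,\bz)\,\eta^{(j)}(d\bx)\,\lambda^{k-j}(d\bz),
\end{align}
whenever these integrals converge absolutely almost surely. This is so
if $h$ is {\em elementary}, that is, bounded and zero for
$\by\notin C_n^k$ for some $n$. In general we put
\begin{align}\label{trunc}
h^{[n]}:=\I\{|h|\le n\}\I_{C_n^k}h,\qquad
\delta^k(h):=\lim_{n\to\infty}\delta^k(h^{[n]}),
\end{align}
if the limit exists in probability. By dominated convergence this
extends \eqref{path}. Predictable functions of order $0$ are constants,
and $\delta^0$ is the identity. If $k=w=1$ and $h$ is square
integrable, then $\delta^1(h)$ is the Kabanov-Skorohod integral used in
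\cite{LP}, by the pathwise formula and the isometry given there.

A set $B\in\mathcal Y$ is a {\em lower set} if $y_\da\subset B$ for all
$y\in B$. Our main result is the following.

\begin{theorem}\label{tmain}
Let $f\in L^p(\BP_\eta)$, where $p$ lies in the range given by the
table
\begin{center}
\begin{tabular}{c|ccc}
 & $w=1$ & $2\le w<\infty$ & $w=\infty$\\ \hline
$\lambda(\BY)<\infty$ & $p\ge1$ & $p\ge1$ & $p>1$\\
$\lambda(\BY)=\infty$ & $p\ge1$ & $p>1$ & $p\ge2$
\end{tabular}
\end{center}
Then the integrals in \eqref{H} converge absolutely
$\BP_\eta\otimes\lambda^k$-a.e.\ on $\bN\times A_k$, the stochastic
integrals below exist, and $\BP$-a.s.
\begin{align}\label{rep}
f(\eta)=\BE f(\eta)+\sum_{k=1}^w\frac1{k!}
\int_{A_k}\BE[D^k_\by f(\eta)|\eta_\by]\,\hat\eta^k(d\by).
\end{align}
More generally, for every lower set $B$ we have $\BP$-a.s.
\begin{align}\label{repB}
\BE[f(\eta)|\eta_B]=\BE f(\eta)+\sum_{k=1}^w\frac1{k!}
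\int_{A_k\cap B^k}\BE[D^k_\by f(\eta)|\eta_\by]\,\hat\eta^k(d\by).
\end{align}
If $w=\infty$, the series converge in $L^1(\BP)$, and in $L^2(\BP)$
when $p\ge2$. None of the six ranges can be enlarged within
$[1,\infty)$.
\end{theorem}

The last sentence means that for each excluded combination there are an
ordered space, a sequence $(C_n)$ and an $f\in L^p(\BP_\eta)$ for which
the right-hand side of \eqref{rep} does not exist, even with the series
understood in probability.

Theorem 1.1 of \cite{LP} corresponds to $w=1$, $p=2$ and $B=y_\da$; its
assertion that $H_1f$ is square integrable is part of Theorem
\ref{tsq} below. For the empty relation, \eqref{rep} is the
Wiener-It\^o chaos expansion. The width is also infinite for the
coordinatewise order on $\R_+^d$, $d\ge2$, with Lebesgue measure, and
for a time order with a fixed jump time. For an example of finite
width, consider $m$ sites that observe each other with delays given by
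a metric $\varrho$. Here $\BY=\R_+\times\{1,\ldots,m\}$ carries
Lebesgue measure on each line, $(s,i)<(t,j)$ means $s+\varrho(i,j)<t$,
and $w=m$.

Our second result describes which integrands occur. For a sequence
$h=(h_k)_{k\ge0}$, with $h_k$ predictable of order $k$, define the
{\em square function}
\begin{align*}
S(h):=\Big(h_0^2+\sum_{k\ge1}\frac1{k!}
\int h_k(\eta,\by)^2\,\eta^{(k)}(d\by)\Big)^{1/2},\qquad Sf:=S(Hf).
\end{align*}
Let $\cP^p$ be the space of such sequences with finite norm
$\|S(h)\|_p$, where $\|\cdot\|_p$ is the norm of $L^p(\BP)$ and
functions that agree $\BP_\eta\otimes\lambda^k$-a.e.\ are identified.
We abbreviate $\|f(\eta)\|_p$ to $\|f\|_p$.

\begin{theorem}\label{tsq}
Let $1<p<\infty$ and $\beta:=\max\{p-1,(p-1)^{-1}\}$.

{\rm (i)} Assume that $p=2$ or $w<\infty$. Then $H$ is a bijection from
$L^p(\BP_\eta)$ onto $\cP^p$ with inverse
$h\mapsto\sum_k\delta^k(h_k)/k!$. It is an isometry if $p=2$. If
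$w<\infty$, then
\begin{align}\label{sq}
\beta^{-(2w-1)}\|f\|_p\le\|Sf\|_p\le\beta^{2w-1}\|f\|_p,
\qquad f\in L^p(\BP_\eta).
\end{align}

{\rm (ii)} For $p\ne2$ there is a $c_p>1$, depending only on $p$, with
the following property. If one of the inequalities
$\|Sf\|_p\le K\|f\|_p$ and $\|f\|_p\le K\|Sf\|_p$ holds for all
intensity measures $t\lambda$, $t>0$, and all $f$ with
$\|f\|_p<\infty$, then $K\ge c_p^w$. In particular no finite $K$ is
possible if $w=\infty$.
\end{theorem}

Section \ref{sL2} treats the case $p=2$. In Section \ref{swidth} we
sample a finite partially ordered set from $\BY$, split it into chains
by Dilworth's theorem, and apply Burkholder's inequalities along the
chains. This yields the remaining positive assertions. Section
\ref{sopt} contains the lower bounds and counterexamples, and Section
\ref{shedge} the application to hedging.

\section{Representation of square integrable functions}\label{sL2}

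Write $[k]:=\{1,\ldots,k\}$, $\by_J:=(y_i)_{i\in J}$ and
$\delta_\by:=\sum_i\delta_{y_i}$, so that
$D^k_\by f(\mu)=\sum_{J\subset[k]}(-1)^{k-|J|}f(\mu+\delta_{\by_J})$.
We use two known facts. The first is the Mecke equation
\cite[Theorem 4.4]{Book}: for measurable $g\ge0$,
\begin{align}\label{mecke}
\BE\int g(\eta,\bx)\,\eta^{(j)}(d\bx)
=\BE\int g(\eta+\delta_\bx,\bx)\,\lambda^j(d\bx).
\end{align}
The second is the Fock space representation, see \cite{Fock} or
\cite[Chapter 18]{Book}. Let $\bF$ be the Hilbert space of sequences
$(u_n)_{n\ge0}$ of symmetric functions with finite squared norm
$\sum_n\frac1{n!}\int u_n^2d\lambda^n$, and put
$T_nf(\bx):=\BE D^n_\bx f(\eta)$. Then $T:=(T_n)_{n\ge0}$ is a linear
isometry from $L^2(\BP_\eta)$ onto $\bF$.

No entry of an antichain $\by$ lies in $\by_\da$. Hence a predictable
$h$ satisfies $h(\mu+\delta_{\by_J},\by)=h(\mu,\by)$ for all $J$. If
$h\ge0$, then \eqref{mecke} gives
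\begin{align}\label{comp}
\BE\iint h(\eta,\bx,\bz)\,\eta^{(j)}(d\bx)\lambda^{k-j}(d\bz)
=\BE\int h(\eta,\by)\,\lambda^k(d\by),\qquad 0\le j\le k.
\end{align}
In particular $\delta^k$ and $S$ are not affected by changes on null
sets, and
\begin{align}\label{norm2}
\|S(h)\|_2^2=\sum_{k\ge0}\frac1{k!}\BE\int h_k(\eta,\by)^2\lambda^k(d\by).
\end{align}

We first show that the integrands exist and depend continuously on $f$.

\begin{lemma}\label{lcont}
Let $1\le p<\infty$, and assume that $p>1$ or $w<\infty$. Let
$f\in L^p(\BP_\eta)$ and $\lambda(C)<\infty$.

{\rm (a)} The integral in \eqref{H} converges absolutely a.e.\ on
$\bN\times A_k$, and
\begin{align}\label{L1bound}
\BE\int_{C^k}|H_kf(\eta,\by)|\,\lambda^k(d\by)
\le\BE\big[|f(\eta)|(\eta(C)+\lambda(C))^k\big].
\end{align}

{\rm (b)} If $f_n\to f$ in $L^p(\BP_\eta)$, then along a subsequence
$H_kf_n\to H_kf$ a.e.\ for all $k$.

{\rm (c)} Let $w<\infty$, and let $v$ be predictable of order $k$ with
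$|v|\le\I_{C^k}$. Then $\delta^k(vH_kf)$ is given by \eqref{path}, and
the linear map $f\mapsto\delta^k(vH_kf)$ on $L^1(\BP_\eta)$ is
continuous for convergence in probability.
\end{lemma}
{\sc Proof:} Put
$$
G_kf(\mu,\by):=\I_{A_k}(\by)\sum_{J\subset[k]}
\int|f(\mu_\by+\nu+\delta_{\by_J})|\,\Pi^\by(d\nu)\ \ge\ |H_kf(\mu,\by)|.
$$
For $m\in\N\cup\{\infty\}$ let $Z_m$ be the number of points $x$ of
$\eta_C$ with $\eta(C\cap x_\da)\le m$. If $\by\in A_k$ and
$\eta(C\cap\by_\da)\le m$, then
$(\eta+\delta_{\by_J})(C\cap(y_i)_\da)\le m$ for all $i\in J$. Applying
\eqref{mecke} to the variables $\by_J$ we obtain
\begin{align}\label{G}
\BE\int_{C^k}\I\{\eta(C\cap\by_\da)\le m\}G_kf(\eta,\by)\lambda^k(d\by)
&\le\sum_{J\subset[k]}\lambda(C)^{k-|J|}\,\BE\big[|f(\eta)|Z_m^{|J|}\big]\notag\\
&=\BE\big[|f(\eta)|(Z_m+\lambda(C))^k\big].
\end{align}
The case $m=\infty$ gives \eqref{L1bound}. If $p>1$, then H\"older's
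inequality bounds \eqref{G} by a constant times $\|f\|_p$.

If $w<\infty$, then $\eta^{(w+1)}(A_{w+1})=0$ a.s. For points $x<x'$ of
$\eta_C$ we have $\eta(C\cap x_\da)<\eta(C\cap x'_\da)$. So the points
with a given value of $\eta(C\cap x_\da)$ form an antichain, and
$Z_m\le w(m+1)$ a.s. For finite $m$, \eqref{G} is therefore bounded by
a constant times $\|f\|_1$.

Since $\eta(C)<\infty$ a.s.\ and $C$ is arbitrary, $G_kf$ is finite
a.e.\ in both cases. This proves (a). Along a subsequence with
$\sum_n\|f_n-f\|_p<\infty$ the same bounds give
$\sum_nG_k(f_n-f)<\infty$ a.e., which proves (b). For (c), replace all
integrands and coefficients in \eqref{path} by their absolute values
and multiply by $\I\{\eta(C)\le m\}$. By \eqref{comp} and \eqref{G} the
result has expectation at most $2^k(w(m+1)+\lambda(C))^k\|f\|_1$. As
$\BP(\eta(C)>m)\to0$, (c) follows.\qed

\begin{proposition}\label{piso}
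The mapping $H$ is a linear isometry from $L^2(\BP_\eta)$ onto $\cP^2$.
\end{proposition}
{\sc Proof:} For $\bx\in\BY^n$ let $M(\bx)$ be the set of those
$i\in[n]$ for which there is no $j$ with $x_i<x_j$. Every other entry
of $\bx$ lies below one of these maximal entries. By transitivity,
\begin{align}\label{max}
M(\bx)=J\quad\Longleftrightarrow\quad
\bx_J\in A_{|J|}\text{ and }x_i\in(\bx_J)_\da\text{ for all }i\notin J.
\end{align}
For $h\in\cP^2$ define, almost everywhere, the symmetric functions
$$
(Uh)_n(\bx):=T_{n-|J|}\big[h_{|J|}(\cdot,\bx_J)\big](\bx_{[n]\setminus J}),
\qquad\text{where }J=M(\bx).
$$
By predictability $T_m[h_k(\cdot,\by)](\bz)$ vanishes unless
$\by\in A_k$ and $\bz\in(\by_\da)^m$. There are $\binom{k+m}k$ sets
$J\subset[k+m]$ of size $k$, so \eqref{max} gives
\begin{align*}
\sum_{n\ge0}\frac1{n!}\int(Uh)_n^2\,d\lambda^n
&=\sum_{k,m\ge0}\frac1{k!\,m!}\iint
T_m[h_k(\cdot,\by)](\bz)^2\lambda^m(d\bz)\lambda^k(d\by)\\
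&=\sum_{k\ge0}\frac1{k!}\int\BE h_k(\eta,\by)^2\lambda^k(d\by).
\end{align*}
Thus $U:\cP^2\to\bF$ is a linear isometry. The identity also holds,
with both sides possibly infinite, for any sequence of bounded
predictable functions.

Let $f$ be bounded. For $\by\in A_k$ and $\bz\in(\by_\da)^m$ we may
take $D^m_\bz$ inside the integral in \eqref{H}, which gives
$T_m[H_kf(\cdot,\by)](\bz)=T_{k+m}f(\by,\bz)$. Hence $UHf=Tf$ and
$\|Sf\|_2=\|f\|_2$. Now let bounded functions $f_n$ converge to $f$ in
$L^2(\BP_\eta)$. Then $(Hf_n)$ is a Cauchy sequence for the norm
\eqref{norm2}, and by Lemma \ref{lcont}(b) its limit is $Hf$. So $H$ is
an isometry on $L^2(\BP_\eta)$, and $UH=T$. Since $T$ is onto and $U$
is injective, $H$ is onto.\qed

\vspace{0.3cm}
For $h$ predictable of order $k$, let $\iota h$ be the sequence with
$k$th entry $h$ and all other entries zero.

\begin{proposition}\label{pinv}
If $h\in L^2(\BP_\eta\otimes\lambda^k)$ is predictable, then the limit
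in \eqref{trunc} exists in $L^2(\BP)$ and
$\delta^k(h)=k!\,(H^{-1}\iota h)(\eta)$ $\BP$-a.s.
\end{proposition}
{\sc Proof:} Let $h$ be elementary. Then $\delta^k(h)$ is bounded by a
polynomial in some $\eta(C_n)$ and has all moments. For bounded
measurable $g$ we use \eqref{mecke}, then condition on $\eta_\by$, and
finally apply Proposition \ref{piso}:
\begin{align*}
\BE g(\eta)\delta^k(h)&=\BE\int D^k_\by g(\eta)h(\eta,\by)\lambda^k(d\by)\\
&=\BE\int H_kg(\eta,\by)h(\eta,\by)\lambda^k(d\by)
=k!\,\BE g(\eta)(H^{-1}\iota h)(\eta).
\end{align*}
This proves the assertion for elementary $h$. The general case follows
because $h^{[n]}\to h$ in $L^2(\BP_\eta\otimes\lambda^k)$.\qed

\vspace{0.3cm}
The two propositions prove Theorem \ref{tsq}(i) for $p=2$. They also
prove \eqref{rep} for $f\in L^2(\BP_\eta)$, with orthogonal terms. None
of these terms can be dispensed with.

\begin{corollary}
Let $m\in\N$. Every $f\in L^2(\BP_\eta)$ can be written as
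$f(\eta)=\sum_{k=0}^m\delta^k(h_k)$ with square integrable predictable
$h_k$ if and only if $w\le m$. In particular, the first order formula
of \cite{LP} holds for all $f\in L^2(\BP_\eta)$ if and only if
$\lambda^2$-almost all pairs are comparable.
\end{corollary}
{\sc Proof:} The stated property means that the entries of order $k>m$
of every $h\in\cP^2$ vanish. Considering $\I_{A_k\cap C_n^k}$, we see
that this is equivalent to $\lambda^k(A_k)=0$ for all $k>m$.\qed

\section{Orders of finite width}\label{swidth}

Until the proof of Theorem \ref{tmain} at the end of this section we
assume $w<\infty$. We need three classical results.
\begin{itemize}
\item[(D)] A finite partially ordered set with no antichain of more
than $w$ elements is a disjoint union of at most $w$ chains
\cite{Dilworth}.
\item[(B1)] Let $(M_j)$ and $(M'_j)$ be Hilbert space valued
martingales for the same filtration, with $|M'_0|\le|M_0|$ and
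$|M'_j-M'_{j-1}|\le|M_j-M_{j-1}|$ for all $j$. Then
$\|M'_j\|_p\le\beta\|M_j\|_p$ for $1<p<\infty$, with $\beta$ as in
Theorem \ref{tsq} \cite{Bu88}.
\item[(B2)] If $(M'_j)$ is the transform of a real martingale $(M_j)$
by a predictable sequence with values in $[-1,1]$, then
$\BP(|M'_j|>a)\le2\BE|M_j|/a$ for $a>0$ \cite{Bu79}.
\end{itemize}

We begin with a finite model. Let $\prec$ be a strict partial order on
$[n]$ whose antichains have at most $w$ elements. Let
$\eps_1,\ldots,\eps_n$ be independent Bernoulli variables, and let
$E_i$ denote integration with respect to $\eps_i$. For an antichain
$\alpha\subset[n]$, possibly empty, let $\alpha_\da$ be the set of
elements lying strictly below some element of $\alpha$, and put
$$
d_\alpha:=\prod_{i\in\alpha}(1-E_i)\prod_{i\notin\alpha\cup\alpha_\da}E_i.
$$
For all other $\alpha\subset[n]$ put $d_\alpha:=0$. If $F$ is a real
function of the $\eps_i$, we regard $dF:=(d_\alpha F)_{\alpha\subset[n]}$
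as a random vector with Euclidean norm $|dF|$. The next proof iterates
a martingale inequality, as is customary for multiparameter martingales
(cf.\ \cite{Metraux}).

\begin{lemma}\label{ldisc}
For $1<p<\infty$ we have
$\beta^{-(2w-1)}\|F\|_p\le\|dF\|_p\le\beta^{2w-1}\|F\|_p$.
\end{lemma}
{\sc Proof:} The projections
$Q_I:=\prod_{i\in I}(1-E_i)\prod_{i\notin I}E_i$, $I\subset[n]$, sum to
the identity, and $Q_IQ_{I'}=0$ for $I\ne I'$. The set $\max I$ of
maximal elements of $I$ equals the antichain $\alpha$ exactly when
$\alpha\subset I\subset\alpha\cup\alpha_\da$. Hence
$d_\alpha=\sum_{I:\max I=\alpha}Q_I$.

By (D), split $[n]$ into chains $L_1,\ldots,L_w$, some of which may be
empty. Let $j_r(I)$ be the rank in $L_r$ of the largest element of
$I\cap L_r$, with $j_r(I):=0$ if there is none. Put
$$
\Delta^r_j:=\sum_{I:j_r(I)=j}Q_I,\qquad 0\le j\le|L_r|.
$$
Then $\Delta^r_0+\cdots+\Delta^r_j$ is the conditional expectation
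given the variables outside $L_r$ and the $j$ lowest variables in
$L_r$. For a vector valued function $G$ of the $\eps_i$ let
$V_rG:=(\Delta^r_jG)_j$. Since $|\Delta^r_jV_rG|=|\Delta^r_jG|$, (B1)
gives
\begin{align}\label{V}
\beta^{-1}\|G\|_p\le\|V_rG\|_p\le\beta\|G\|_p.
\end{align}

The set $\max I$ consists of the maximal ones among the largest
elements of the non-empty sets $I\cap L_r$. It is therefore determined
by $(j_1(I),\ldots,j_w(I))$. Consequently, for any $j_1,\ldots,j_w$,
one coordinate of $\Delta^1_{j_1}\cdots\Delta^w_{j_w}dF$ equals
$\Delta^1_{j_1}\cdots\Delta^w_{j_w}F$ and the others vanish. With
$V:=V_1\cdots V_{w-1}$ it follows that
$|\Delta^w_jVdF|=|\Delta^w_jVF|$ for all $j$. By \eqref{V} and (B1),
$$
\|dF\|_p\le\beta^{w-1}\|VdF\|_p\le\beta^w\|VF\|_p\le\beta^{2w-1}\|F\|_p.
$$
The same inequalities hold with $F$ and $dF$ interchanged.\qed

\vspace{0.3cm}
We transfer this to $\eta$ by sampling. Let $\cE$ be the linear span of
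the functions $e_u(\mu):=\prod_{x\in\mu}(1-u(x))$, where points are
counted with multiplicity and $u:\BY\to[0,1]$ is measurable and
vanishes outside some $C_m$. This is an algebra of bounded functions
which contains the constants and generates the $\sigma$-field of $\bN$.
Hence it is dense in $L^p(\BP_\eta)$ for $1\le p<\infty$. From
$D_ye_u=-u(y)e_u$ and $\BE e_u(\eta)=\exp(-\int u\,d\lambda)$ we get
\begin{align}\label{Hexp}
H_ke_u(\mu,\by)=\I_{A_k}(\by)\prod_{i=1}^k(-u(y_i))\;e_u(\mu_\by)
\exp\Big(-\int_{\BY\setminus\by_\da}u\,d\lambda\Big).
\end{align}

Fix $f\in\cE$ and a set $C=C_m$ with $\tau:=\lambda(C)>0$, outside
which all the functions $u$ occurring in $f$ vanish. For $n>\tau$ let
$X_1,\ldots,X_n$ have distribution $\lambda_C/\tau$, and let
$\eps_1,\ldots,\eps_n$ be Bernoulli variables with mean $q:=\tau/n$.
Take all of these independent of each other and of $\eta$, and put
$$
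\xi_n:=\sum_{i=1}^n\eps_i\delta_{X_i}+\eta_{\BY\setminus C},
\qquad F:=f(\xi_n).
$$
By the Poisson limit theorem for $\sum_i\eps_i$, the distribution of
$\xi_n$ tends to $\BP_\eta$ in total variation. Define $i\prec j$ by
$X_i<X_j$. Almost surely this order has no antichain of more than $w$
elements. So, conditionally on the $X_i$ and $\eta$, we are in the
finite model. For $\alpha\subset[n]$ write
$$
\eps_\alpha:=\prod_{i\in\alpha}\eps_i,\qquad
\hat\eps_\alpha:=\prod_{i\in\alpha}(\eps_i-q),\qquad
b_\alpha:=H_{|\alpha|}f(\xi_n,X_\alpha).
$$

\begin{lemma}\label{lapprox}
As $n\to\infty$,
$$
\BE\sum_\alpha(d_\alpha F-\hat\eps_\alpha b_\alpha)^2\to0,\qquad
\BE\sum_\alpha(\hat\eps_\alpha-\eps_\alpha)^2b_\alpha^2\to0.
$$
\end{lemma}
{\sc Proof:} By linearity we may take $f=e_u$, so that
$|b_\alpha|\le1$. If $\alpha$ is not an antichain, then
$d_\alpha F=b_\alpha=0$. Otherwise, with
$u_\alpha:=u\I_{\BY\setminus(X_\alpha)_\da}$,
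$$
d_\alpha F=\hat\eps_\alpha\prod_{i\in\alpha}(-u(X_i))
\prod_{i\in\alpha_\da}(1-\eps_iu(X_i))
\prod_{i\notin\alpha}(1-qu_\alpha(X_i)).
$$
Comparison with \eqref{Hexp} gives
$|d_\alpha F-\hat\eps_\alpha b_\alpha|\le|\hat\eps_\alpha R_\alpha|$,
where
$$
R_\alpha:=\prod_{i\notin\alpha}(1-qu_\alpha(X_i))
-\exp\Big(-\int u_\alpha\,d\lambda\Big).
$$
The number $r_{n,k}:=\BE R_\alpha^2\le1$ depends only on $n$ and
$k=|\alpha|$. For fixed $k$ it tends to $0$, by the law of large
numbers applied conditionally on $X_\alpha$. Moreover $\hat\eps_\alpha$
is independent of $R_\alpha$, and
$$
\BE\hat\eps_\alpha^2\le q^k,\qquad
\BE(\hat\eps_\alpha-\eps_\alpha)^2=q^k(1-(1-q)^k)\le kq^{k+1}.
$$
Since $\binom nkq^k\le\tau^k/k!$, the two expectations in the lemma are
at most $\sum_{k\le n}r_{n,k}\tau^k/k!$ and $q\sum_kk\tau^k/k!$,
respectively. Both bounds tend to $0$.\qed

\vspace{0.3cm}
\noindent
{\sc Proof of Theorem \ref{tsq}(i):} Only the case $w<\infty$ remains.
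Let $f\in\cE$. The square function of $f$, evaluated at $\xi_n$ in
place of $\eta$, is $S_n:=(\sum_\alpha\eps_\alpha b_\alpha^2)^{1/2}$.
By Lemma \ref{lapprox}, $|dF|-S_n\to0$ in $L^2(\BP)$. For every finite
$r$, both $|dF|$ and $S_n$ are bounded in $L^r(\BP)$, uniformly in $n$.
For $|dF|$ this follows from Lemma \ref{ldisc}, and for $S_n$ from
$S_n^2\le c\,2^{\xi_n(C)}$, where $c$ depends only on $f$. Hence
$|dF|-S_n\to0$ in $L^p(\BP)$. Convergence in total variation and
uniform integrability give $\|S_n\|_p\to\|Sf\|_p$ and
$\|F\|_p\to\|f\|_p$. So Lemma \ref{ldisc}, applied conditionally,
yields \eqref{sq} for $f\in\cE$.

For $f\in L^p(\BP_\eta)$ choose $f_n\in\cE$ with $f_n\to f$ in
$L^p(\BP_\eta)$ and, by Lemma \ref{lcont}(b), $H_kf_n\to H_kf$ a.e. By
\eqref{comp}, almost surely the latter convergence holds
$\eta^{(k)}$-a.e. Fatou's lemma gives
$$
\|S(f-f_n)\|_p\le\liminf_{m\to\infty}\|S(f_m-f_n)\|_p
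\le\beta^{2w-1}\|f-f_n\|_p\to0,
$$
and \eqref{sq} extends to $f$. In particular $H$ is injective.

Finally let $h\in\cP^p$ and $k\le w$. Proposition \ref{pinv} shows that
$g_n:=\delta^k(h_k^{[n]})/k!$, regarded as a function on $\bN$,
satisfies $Hg_n=\iota h_k^{[n]}$. By dominated convergence
$\iota h_k^{[n]}\to\iota h_k$ in $\cP^p$. By \eqref{sq} the $g_n$
converge in $L^p(\BP_\eta)$, and their limit $\delta^k(h_k)/k!$ is
mapped by $H$ to $\iota h_k$. Summing over $k\le w$ completes the
proof.\qed

\vspace{0.3cm}
For $p=1$ we use a weak type inequality instead.

\begin{proposition}\label{pweak}
Assume $w=1$. Let $v$ be an elementary predictable function of order
$1$ with $|v|\le1$. Then
$$
\BP(|\delta^1(vH_1f)|>a)\le2\|f\|_1/a,\qquad f\in L^1(\BP_\eta),\ a>0.
$$
\end{proposition}
{\sc Proof:} By Lemma \ref{lcont}(c) we may assume $f\in\cE$. Use the
sampling construction, with $C$ so large that $v$ vanishes outside $C$.
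Almost surely $\prec$ is a total order. Condition on the $X_i$ and
$\eta$, and reveal the $\eps_i$ in this order. The $d_{\{i\}}F$ are
then the martingale differences of $F$, while $v_i:=v(\xi_n,X_i)$ and
$b_{\{i\}}$ are predictable. By (B2), $W_n:=\sum_iv_id_{\{i\}}F$
satisfies $\BP(|W_n|>a)\le2\BE|F|/a$.

Let $g:=vH_1f$, a bounded function. By orthogonality of martingale
differences and Lemma \ref{lapprox}, the $L^2$-distance between $W_n$
and
$$
\sum_i(\eps_i-q)v_ib_{\{i\}}
=\int g(\xi_n,x)\,\xi_n(dx)-q\sum_ig(\xi_n,X_i)
$$
tends to $0$. In the last term, the indices with $\eps_i=1$ contribute
$O(1/n)$ in $L^1(\BP)$. Given $\eta$, all $\eps_i$, and the $X_i$ with
$\eps_i=1$, the other $X_i$ are independent with distribution
$\lambda_C/\tau$. Their contribution therefore has conditional mean
$(1-\xi_n(C)/n)\int g(\xi_n,y)\lambda(dy)$ and conditional variance
$O(1/n)$. It follows that
$W_n-\int g(\xi_n,x)(\xi_n-\lambda)(dx)\to0$ in probability. Hence
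$W_n\to\delta^1(g)$ in distribution. Since $\BE|F|\to\|f\|_1$, the
assertion follows.\qed

\vspace{0.3cm}
\noindent
{\sc Proof of Theorem \ref{tmain}:} Optimality of the ranges is shown
in Section \ref{sopt}. Lemma \ref{lcont} applies to every entry of the
table, and gives the assertion about \eqref{H}. Theorem \ref{tsq}(i)
gives \eqref{rep} if $p\ge2$, and also if $p>1$ and $w<\infty$. Three
cases are left.

Let $\lambda(\BY)<\infty$ and $p>1$. By \eqref{path}, \eqref{comp},
\eqref{L1bound} and H\"older's inequality,
$$
\sum_{k\ge0}\frac1{k!}\BE|\delta^k(H_kf)|
\le\BE\big[|f(\eta)|e^{2\eta(\BY)+2\lambda(\BY)}\big]\le c\|f\|_p,
$$
with $c$ independent of $f$. Thus both sides of \eqref{rep} are
continuous linear maps from $L^p(\BP_\eta)$ to $L^1(\BP)$. They agree
on bounded functions and hence everywhere.

Let $\lambda(\BY)<\infty$, $w<\infty$ and $p=1$. The same density
argument applies, by Lemma \ref{lcont}(c) with $C=\BY$ and
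$v=\I_{A_k}$.

Let $w=p=1$, and put $v_n:=\I\{|H_1f|\le n\}\I_{C_n}$, so that
$v_n\uparrow1$. For bounded measurable $g$,
$$
\delta^1((H_1f)^{[n]})=\delta^1(v_nH_1g)+\delta^1(v_nH_1(f-g)).
$$
By Propositions \ref{piso} and \ref{pinv}, the first term on the right
tends to $g(\eta)-\BE g(\eta)$ in $L^2(\BP)$. By Proposition
\ref{pweak}, the second exceeds $a$ in absolute value with probability
at most $2\|f-g\|_1/a$, for every $n$. Letting $g\to f$ in
$L^1(\BP_\eta)$, we find that the left-hand side tends to
$f(\eta)-\BE f(\eta)$ in probability. This is \eqref{rep}.

To prove \eqref{repB}, let $f_B(\mu):=\BE f(\mu_B+\eta_{\BY\setminus B})$
where this exists, and $f_B(\mu):=0$ otherwise. Then
$f_B(\eta)=\BE[f(\eta)|\eta_B]$ and $\|f_B\|_p\le\|f\|_p$. Suppose that
$f$ is bounded. If $\by\notin B^k$, then $D^k_\by f_B=0$. If
$\by\in B^k$, then $D^k_\by f_B=(D^k_\by f)_B$ and $\by_\da\subset B$.
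Therefore $H_kf_B=\I_{B^k}H_kf$. By Lemma \ref{lcont}(b) this identity
holds a.e.\ for all $f\in L^p(\BP_\eta)$. Now apply \eqref{rep} to
$f_B$.\qed

\begin{remark}\rm
For $w=p=1$ the integrand need not be integrable. Take $\R_+$ with
Lebesgue measure and its usual order, disjoint intervals $I_k$ of
length $k$, and $f(\eta)=\sum_kk^{-2}e^k\I\{\eta(I_k)=0\}$. Then
$\|f\|_1=\sum_kk^{-2}$. But $\BE|H_1f(\eta,y)|=k^{-2}$ for $y\in I_k$,
so that $H_1f\notin L^1(\BP_\eta\otimes\lambda)$.
\end{remark}

\section{Lower bounds and counterexamples}\label{sopt}

We first prove the lower bound for the constants, and then show that
the table in Theorem \ref{tmain} is optimal.

\vspace{0.3cm}
\noindent
{\sc Proof of Theorem \ref{tsq}(ii):} Put
$\varphi(a):=|1+a|^p-pa-(1+a^2)^{p/2}$. As $|a|\to\infty$,
$$
\varphi(a)=p\,\mathrm{sgn}(a)(|a|^{p-1}-|a|)+O(|a|^{p-2}).
$$
Since $p\ne2$, the function $\varphi$ takes both signs. If $N$ is
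Poisson distributed with mean $s$, then, as $s\to0$,
$$
\rho(a,s)^p:=\frac{\BE|1+a(N-s)|^p}{\BE(1+a^2N)^{p/2}}
=1+s\varphi(a)+o(s).
$$
So there is a $c_p>1$ such that $\rho$ takes a value at least $c_p$ and
a value at most $1/c_p$.

Suppose first that $\lambda$ has an atom $B$, in the measure theoretic
sense. The function $y\mapsto\lambda(B\cap y_\da)$ is a.e.\ constant on
$B$, with value $0$ or $\lambda(B)$. The second value would give both
$z<y$ and $y<z$ for almost all $(y,z)\in B^2$, so the value is $0$. For
the intensity measure $t\lambda$ put $s:=t\lambda(B)$ and
$f(\mu):=(1+a)^{\mu(B)}e^{-as}$. Then $H_kf=a^k\I_{B^k}$ a.e.\ and
$(Sf)^2=(1+a^2)^{\eta(B)}$. Hence
$\|f\|_p^p/\|Sf\|_p^p=e^{s\varphi(a)}$. Letting $t\to\infty$ excludes
every finite $K$ in both inequalities.

Now let $\lambda$ be non-atomic, and fix a finite $k\le w$, $a\in\R$
and $s>0$. It suffices to find $t$ and $f$ for which
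$\|f\|_p/\|Sf\|_p$ is arbitrarily close to $\rho(a,s)^k$.

Let $0<\theta<1$. We claim that there are disjoint sets
$B_1,\ldots,B_k$ of equal measure $b\in(0,\infty)$ such that
\begin{align}\label{box}
\lambda^k((B_1\times\cdots\times B_k)\setminus A_k)\le\theta b^k.
\end{align}
Indeed, $\lambda^k(A_k)>0$. By the construction of product measure
there is a rectangle $R$ of finite positive measure with
$\lambda^k(R\setminus A_k)<\theta\lambda^k(R)$. The sides of $R$
generate a finite partition of their union. Cut each cell into pieces
of measure $b$ and a remainder of smaller measure. The products of $k$
distinct pieces that lie in $R$ cover $R$ up to measure $O(b)$. For
small $b$, one of them must satisfy \eqref{box}.

Take $t:=s/b$, and for the rest of the proof write $\lambda$ for
$t\lambda$. Let
$$
f(\eta):=\prod_{i=1}^k(1+a\hat\eta(B_i)),\qquad
S_*:=\prod_{i=1}^k(1+a^2\eta(B_i))^{1/2}.
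$$
The norms of these variables do not depend on $\theta$, and
$\|f\|_p/\|S_*\|_p=\rho(a,s)^k$. The function $H_jf(\eta,\by)$ vanishes
unless the entries of $\by$ lie in distinct sets $B_i$. For
$I\subset[k]$ and $\by\in B_I:=\prod_{i\in I}B_i$,
$$
H_{|I|}f(\eta,\by)=\I_{A_{|I|}}(\by)\,a^{|I|}
\prod_{i\notin I}(1+a\hat\eta(B_i\cap\by_\da)).
$$
We have $(Sf)^2=\sum_I\int_{B_I}(H_{|I|}f)^2d\eta^{(|I|)}$, and $S_*^2$
is the same sum with $a^{|I|}$ in place of $H_{|I|}f$. By the triangle
inequality and \eqref{mecke},
$$
\BE(Sf-S_*)^2\le\sum_I\int_{B_I}
\BE\big(H_{|I|}f(\eta,\by)-a^{|I|}\big)^2\lambda^{|I|}(d\by).
$$
The integrand equals $a^{2|I|}$ off $A_{|I|}$, and
$a^{2|I|}\big(\prod_{i\notin I}(1+a^2\lambda(B_i\cap\by_\da))-1\big)$
on $A_{|I|}$. By \eqref{box}, for $i\ne j$ the comparable pairs in
$B_i\times B_j$ have measure at most $\theta s^2$. So the right-hand
side is $O(\theta)$. Also $Sf$ is bounded by a polynomial in the
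$\eta(B_i)$ whose coefficients do not depend on $\theta$. Hence
$\|Sf\|_p\to\|S_*\|_p$ as $\theta\to0$.\qed

\begin{example}\label{ex1}\rm
($w=\infty$, $\lambda(\BY)<\infty$, $p=1$.) Let the relation be empty,
$\lambda(\BY)=1$ and $f(\mu):=\mu(\BY)!/(\mu(\BY)+1)^2$. Then
$\BE f(\eta)<\infty$, whereas
$\BE f(\eta+\delta_y)=e^{-1}\sum_{n\ge0}(n+1)/(n+2)^2=\infty$. Thus the
first integrand in \eqref{rep} does not exist.
\end{example}

In the other two examples we amplify a rare event by adding independent
copies, in the spirit of Stein \cite{Stein}. Let $Y_1,\ldots,Y_m,R$ be
independent, and let $Y_j'$ be an independent copy of $Y_j$. For
$c,\gamma>0$,
\begin{align}\label{levy}
\sum_j\BP(|Y_j-Y'_j|\ge2c)\ge\gamma\quad\Longrightarrow\quad
\BP\Big(\Big|\sum_jY_j+R\Big|\ge c\Big)\ge\frac{1-e^{-\gamma}}4.
\end{align}
This follows by symmetrization from L\'evy's inequality
$\BP(\max_j|W_j|\ge x)\le2\BP(|\sum_jW_j|\ge x)$ for independent
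symmetric $W_j$.

\begin{example}\label{ex2}\rm
($w=\infty$, $\lambda(\BY)=\infty$, $p<2$.) We may assume $p>1$. Take
$\R_+$ with Lebesgue measure, the empty relation and $C_n=[0,n]$. For
$k\in\N$ and $1\le j\le\lceil e^k\rceil$ let $B_{k,j}$ be disjoint
intervals, $B_{k,j}$ having length $k$. Put
$$
g_{k,j}:=k!\,k^{-k}\big(2^{\eta(B_{k,j})}e^{-k}-1\big).
$$
These variables are independent and centred. We have
$k!\,k^{-k}\le ke^{1-k}$ and
$\BE(2^{\eta(B_{k,j})}e^{-k})^p=e^{k(2^p-1-p)}$. Since $2^p<2p$,
$$
\sum_{k,j}\BE|g_{k,j}|^p\le c\sum_kk^pe^{k(2^p-2p)}<\infty.
$$
Finite sums of independent centred variables satisfy
$\BE|\sum_i g_i|^p\le2\sum_i\BE|g_i|^p$ for $1\le p\le 2$, see
\cite{BE}. So $f(\eta):=\sum_{k,j}g_{k,j}$ converges in $L^p(\BP)$. By
Lemma \ref{lcont}(b), $H_lf=\sum_{k,j}k!\,k^{-k}\I_{B_{k,j}^l}$ a.e.\
for $l\ge1$.

If the $k$th term of \eqref{rep} exists, it therefore equals
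$\sum_jY_j+R$, where $Y_j:=k^{-k}\delta^k(\I_{B_{k,j}^k})$ and $R$ is
independent of the $Y_j$. By \eqref{path}, $Y_j=(-1)^k$ if
$\eta(B_{k,j})=0$, and $Y_j=0$ if $\eta(B_{k,j})=1$. Both events have
probability at least $e^{-k}$, so that
$\BP(|Y_j-Y_j'|\ge1/2)\ge e^{-k}$. Now \eqref{levy} applies with
$c=1/4$ and $\gamma=1$. The terms of \eqref{rep} do not tend to $0$ in
probability.
\end{example}

\begin{example}\label{ex3}\rm
($2\le w<\infty$, $\lambda(\BY)=\infty$, $p=1$.) Let
$\BY=\R_+\times[w]$, with Lebesgue measure on each line, and let
$(s,i)<(t,j)$ mean that $i=j$ and $s<t$. Divide $\R_+$ into consecutive
groups of intervals. The $k$th group consists of
$m_k:=\lceil e^{2L}/L\rceil$ intervals $I_{k,j}$ of length $2L$, where
$L=L_k:=k^2$. The variable
$$
f(\eta):=\sum_{k,j}e^{2L_k}\I\{\eta(I_{k,j}\times\{1,2\})=0\}
$$
has mean $\sum_km_ke^{-2L_k}<\infty$. By Lemma \ref{lcont}(b), $H_2f$
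can be computed termwise. Up to symmetry and null sets, it vanishes
except at pairs $((s_1,1),(s_2,2))$ with $s_1,s_2$ in the same
$I_{k,j}$. Measure time from the left endpoint of this interval, and
let $\sigma_r$ be the waiting time for the next point of $\eta$ on line
$r$. At such a pair,
$$
H_2f=e^{s_1+s_2-2L}\I\{s_1\le\sigma_1,\,s_2\le\sigma_2\}.
$$

Restrict $s_1,s_2$ to $\Gamma:=\bigcup_{i=0}^{L-1}[2i,2i+1)$. The
stochastic integral of the restricted function is $2Y_j$, where
$$
Y_j:=e^{-2L}Z_1Z_2,\qquad
Z_r:=\int_{\Gamma\cap[0,\sigma_r]}e^s\,ds-e^{\sigma_r}\I_\Gamma(\sigma_r).
$$
The $Y_j$ depend on disjoint parts of $\eta$ and so are independent. If
$\sigma_r\in[2i_r+1,2i_r+2)$ with $0\le i_r<L$, then $Z_r\ge e^{2i_r}$.
Summing over the $L$ pairs with $i_1+i_2=L-1$ gives
$$
\BP(Y_j\ge e^{-2})\ge Le^{-2L}(1-e^{-1})^2\ge Le^{-2L}/3.
$$
On the other hand $|Y_j|\le e^{\sigma_1+\sigma_2-2L}$, so that
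$\BP(|Y_j|\le e^{-2}/2)\ge1/2$ for large $k$. Thus \eqref{levy} applies
with $c=e^{-2}/4$ and $\gamma=1/6$, and $\sum_{j\le m_k}Y_j$ does not
tend to $0$ in probability as $k\to\infty$.

Let $U_k\subset\BY$ consist of the points with times in the first $k-1$
groups. Let $U_k'$ contain in addition the points with times in the
copies of $\Gamma$ in the $k$th group. Let $(C_n)$ run through
$U_1\subset U_1'\subset U_2\subset\cdots$, repeating each set often
enough that $|H_2f|\le n$ a.e.\ on $\bN\times C_n^2$. When $C_n$ passes
from $U_k$ to $U_k'$, the integral $\delta^2((H_2f)^{[n]})$ changes by
$2\sum_{j\le m_k}Y_j$. Hence $\delta^2(H_2f)$ does not exist.
\end{example}

Examples \ref{ex1}--\ref{ex3} cover all combinations excluded by the
table, and so complete the proof of Theorem \ref{tmain}.

\section{Hedging with fixed jump times}\label{shedge}

We return to the market of \cite[Section 5]{LP}. Thus
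$\BY=\R_+\times\BX\times\BX'$ is ordered by its time coordinate, $\BX$
labels the assets, and a predictable function $\kappa$ of order $1$
gives the sizes of the price jumps. In contrast to \cite{LP}, the
slices $\BY_t:=\{t\}\times\BX\times\BX'$ may have positive measure, as
is natural for scheduled announcements. Let $\Theta$ be the countable
set of times at which this happens.

Assume that $\lambda(d(s,x,z))=J(s,x,dz)\pi(d(s,x))$ for a
$\sigma$-finite kernel $J$ and a $\sigma$-finite measure $\pi$. A
{\em portfolio} is a measurable function $\phi(\mu,s,x)$ that depends
on $\mu$ only through its points before time $s$ and satisfies
$\phi\kappa\in L^2(\BP_\eta\otimes\lambda)$. Its gain is
$\delta^1(\phi\kappa)$. For $f\in L^2(\BP_\eta)$ put
$$
\phi_f(\mu,s,x):=
\frac{\int\kappa(\mu,s,x,z)H_1f(\mu,s,x,z)\,J(s,x,dz)}
{\int\kappa(\mu,s,x,z)^2\,J(s,x,dz)}
$$
if both integrals converge absolutely and the denominator is positive,
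and $\phi_f(\mu,s,x):=0$ otherwise.

\begin{corollary}
Among all $c\in\R$ and all portfolios $\phi$, the risk
$\BE(f(\eta)-c-\delta^1(\phi\kappa))^2$ is minimized by $c=\BE f(\eta)$
and $\phi=\phi_f$. The minimum is
$$
\BE\int(H_1f-\phi_f\kappa)^2d\lambda
+\sum_{t\in\Theta}\sum_{k\ge2}\frac1{k!}\,
\BE\int_{\BY_t^k}(H_kf)^2d\lambda^k.
$$
\end{corollary}
{\sc Proof:} By Theorem \ref{tsq}(i) and \eqref{norm2} the risk equals
$$
(\BE f(\eta)-c)^2+\BE\int(H_1f-\phi\kappa)^2d\lambda
+\sum_{k\ge2}\frac1{k!}\BE\int_{A_k}(H_kf)^2d\lambda^k.
$$
For almost every $(\mu,s,x)$, the function $\phi_f\kappa$ is the
orthogonal projection of $H_1f$ in $L^2(J(s,x,\cdot))$ onto the square
integrable multiples of $\kappa$. Hence $\phi_f$ is a portfolio and
minimizes the second term. The entries of an antichain have a common
time coordinate. By Fubini's theorem, $A_k$ therefore agrees with
$\bigcup_{t\in\Theta}\BY_t^k$ up to a null set when $k\ge2$.\qed

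\vspace{0.3cm}
The hedge found in \cite{LP} thus remains optimal, and the terms of
order $k\ge2$ in \eqref{rep} give the additional risk caused by
simultaneous jumps.

\end{document}
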